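# The wave kinetic hierarchy at critical scaling, and its optimal uniqueness class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosenzweig and Staffilani proved local well-posedness of the four-wave spectral hierarchy on $\mathbb R^3$ for correlation functions that decay like $\langle k\rangle^{-s}$, $s>2$, in each variable, with norms growing at most exponentially in the number $m$ of variables. We improve this in three ways.

1. For Schrödinger dispersion, the hierarchy and the wave kinetic equation are locally well posed in the scale-invariant Lorentz space $L^{3/2,1}$. This is the largest rearrangement-invariant space on which the collision operator is bounded.
2. Uniqueness holds under the growth bound $(CR_m)^m$ if and only if $\sum 1/(mR_m^2)=\infty$.
3. For nonnegative consistent hierarchies, a bound on the two-point function alone gives uniqueness and propagation of chaos.

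The positive results extend to all dimensions $d\ge3$ and to other dispersion relations.

## 1. Introduction

### 1.1. The equations

Let $\omega:\mathbb R^d\to\mathbb R$ be a dispersion relation. Write $k_0=k$ and $\Phi=\omega(k_0)+\omega(k_1)-\omega(k_2)-\omega(k_3)$. The resonant measure
$$d\mu_k=\delta(k_0+k_1-k_2-k_3)\,\delta(\Phi)\,dk_1dk_2dk_3$$
is the vague limit, as $\eta\downarrow0$, of
$$d\mu_k^\eta=\delta_\eta(\Phi)\,dk_2dk_3,\qquad k_1=k_2+k_3-k,\qquad \delta_\eta(x)=\frac1{2\pi}\int e^{itx-\eta t^2}dt>0.$$
We show in Section 2 that the limit exists under our hypotheses.

For a function $F$ of three frequencies, put
$$(\mathsf CF)(k)=\int\big[F(k_1,k_2,k_3)+F(k_0,k_2,k_3)-F(k_0,k_1,k_3)-F(k_0,k_1,k_2)\big]\,d\mu_k .\tag{1}$$
When $F=f\otimes g\otimes h$, we denote the four integrals, without their signs, by $T_0(f,g,h),\dots,T_3(f,g,h)$. The wave kinetic equation is
$$\partial_tf=\mathcal C(f):=\mathsf C(f^{\otimes3}).\tag{WKE}$$

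For $\xi\in(\mathbb R^d)^m$, let $\xi^j$ be $\xi$ with $\xi_j$ removed. The spectral hierarchy is
$$\partial_tf^{(m)}=\mathfrak C_mf^{(m+2)},\qquad \mathfrak C_m=\sum_{j=1}^m\mathsf C_j,\qquad(\mathsf C_jF)(\xi)=\mathsf C[F(\xi^j,\cdot)](\xi_j).\tag{H}$$
If $f$ solves (WKE), then $(f^{\otimes m})_{m\ge1}$ solves (H).

We write $\|f\|_{L^r_s}=\|\langle k\rangle^sf\|_{L^r}$ and $\|F\|_{\mathcal L^\infty_{s,m}}=\|\langle\xi_1\rangle^s\cdots\langle\xi_m\rangle^sF\|_{L^\infty}$.

### 1.2. The best previous results

**The hierarchy.** Rosenzweig and Staffilani [14] treat $d=3$ and a class of radial $\omega$. They prove local existence and uniqueness for continuous components with $\sum_m\varepsilon^m\|f^{(m)}\|_{\mathcal L^\infty_{s,m}}<\infty$, $s>2$, and they ask for a weighted $L^2$ theory.

Ampatzoglou, Miller, Pavlović and Tasković [4] treat the spatially inhomogeneous hierarchy near vacuum, again with weighted $L^\infty$ bounds that are exponential in $m$. Deng and Hani [5] derive (H) from the cubic Schrödinger equation.

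**The equation in $d=3$.** Germain, Ionescu and Tran [7] prove local well-posedness in $L^\infty_s$, $s>2$, and, for $\omega=|k|^2$, in $L^2_s$, $s>1/2$. For $\omega=|k|^2$, Ampatzoglou and Léger [3] obtain $L^r_{2-3/r+\delta}$ for $2\le r\le\infty$ and small $\delta>0$.

All these spaces are subcritical. Zhu [15] finds the sharp weighted $L^\infty$ thresholds for power laws. In particular, he shows that for $\omega=|k|^2$ the equation is *ill-posed* in the critical space $L^\infty_2$. We know of no earlier well-posedness theorem in a scale-invariant space for non-isotropic data.

### 1.3. New results

We consider two classes of dispersion relations.

**(D)** The function $\omega$ is continuous, and there are $A>0$ and $\sigma>1$ such that
$$\|e^{it\omega}*g\|_2\le A|t|^{-\sigma}\|g\|_2\qquad(t\neq0,\ g\in L^1\cap L^2).$$
By Plancherel, this is the usual $L^1\to L^\infty$ dispersive estimate. Define
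$$\frac1p=1-\frac1{2\sigma},\qquad X=L^{p,1}(\mathbb R^d),\qquad\|f\|_X=\int_0^\infty|\{|f|>\tau\}|^{1/p}d\tau .$$
Then $1<p<2$, and $X$ is a separable Banach space in this norm.

For $\omega=|k|^2$ and $d\ge3$, expanding $|x-y|^2$ and using Plancherel gives (D) with $\sigma=d/2$ and $A=\pi^{d/2}$. So $p=d/(d-1)$. The norm of $X$ is then invariant under translations and under the scaling symmetry $f\mapsto L^{d-1}f(t,Lk)$.

**(R)** Here $d=3$ and $\omega=\Omega(|k|)$, with $0\le\Omega\in C^1(0,\infty)$ and $\Omega'(r)\ge cr$ for some $c>0$. This includes every dispersion relation of [7,14]. Define $X_{\rm rad}$ by
$$\|f\|_{X_{\rm rad}}=\inf\Big\{\int_0^\infty a(r)\,r\,dr:\ |f(k)|\le a(|k|)\text{ a.e.}\Big\}.$$
Its elements need not be radial. It contains $L^\infty_s$ for $s>2$, and its norm is invariant under $f\mapsto L^2f(L\,\cdot)$.

Call a Banach function lattice $Y\subset L^1_{\rm loc}(\mathbb R^d)$ *stable with constant $B$* if
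$$\|T_\alpha(|f|,|g|,|h|)\|_Y\le B\|f\|_Y\|g\|_Y\|h\|_Y\qquad(\alpha=0,1,2,3).$$

**Theorem 1 (critical spaces).**

(a) Under (D), $X$ is stable with $B=\sigma A^{1/\sigma}/(\pi(\sigma-1))$. For $\omega=|k|^2$ this is $B=d/(d-2)$. The spaces $X\cap L^r_s$, with $1\le r\le\infty$ and $s\ge0$, are also stable.

(b) Under (D), every $f_0\in X$ has a unique maximal solution $f\in C^1([0,T^*);X)$ of (WKE), with locally Lipschitz dependence on $f_0$. It satisfies
$$T^*-t\ge\big(8B\|f(t)\|_X^2\big)^{-1}.\tag{2}$$
Nonnegativity, and membership in any of the spaces $L^r_s$ above, persist up to $T^*$.

(c) Under (R), $X_{\rm rad}$ is stable with $B=8\pi^2/c$.

If $f$ is supported in $E$ and $r>p$, Chebyshev's inequality gives $\|f\|_X\lesssim|E|^{1/p-1/r}\|f\|_r$. Summing over dyadic shells,
$$L^r_s\subset X\qquad\text{if } r>p\text{ and } s>d/p-d/r.\tag{3}$$
So for $\omega=|k|^2$, the single space $L^{3/2,1}(\mathbb R^3)$ contains all the spaces of [3,7]. Theorem 1 recovers those results with a lifespan controlled by the critical norm alone.

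The operator $\mathsf C_j$ integrates over Lebesgue-null sets, so norms for the hierarchy must detect such sets. We use a pointwise version of Fremlin's positive projective tensor norm [6]. For a Borel function $F$ on $(\mathbb R^d)^m$, let
$$\|F\|_{Y_m}=\inf\Big\{\sum_{n=1}^\infty\prod_{j=1}^m\|g_{n,j}\|_Y:\ |F(\xi)|\le\sum_{n=1}^\infty\prod_{j=1}^mg_{n,j}(\xi_j)\ \text{ for every }\xi\Big\}.$$
Here the $g_{n,j}$ are Borel with values in $[0,\infty]$, and $0\cdot\infty=0$.

Let $Y_m$ be the space of real Borel functions of finite norm, modulo those of norm zero. For $\mathbf F=(f^{(m)})_{m\ge1}$ set
$$\|\mathbf F\|_\varepsilon=\sum_m\varepsilon^m\|f^{(m)}\|_{Y_m}.$$
A *$Y$-solution* is a sequence $f^{(m)}\in C([0,T];Y_m)$ satisfying the time-integrated form of (H).

**Theorem 2 (the hierarchy).** Let $Y$ be stable with constant $B$, for example $Y=X$ or $Y=X_{\rm rad}$.

(a) Suppose $\|\mathbf F_0\|_{\varepsilon_0}<\infty$ and $T<\varepsilon_0^2/(8B)$. Then the Duhamel series defines a $Y$-solution on $[0,T]$ with datum $\mathbf F_0$, and
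$$\|\mathbf F(t)\|_{\sqrt{\varepsilon_0^2-8Bt}}\le\|\mathbf F_0\|_{\varepsilon_0}.\tag{4}$$
Symmetric data give symmetric solutions.

(b) Let $1\le R_1\le R_2\le\cdots$ satisfy
$$\sum_{m\ge1}\frac1{mR_m^2}=\infty.\tag{5}$$
For any $T>0$ and any datum, there is at most one $Y$-solution such that, for some $C$,
$$\sup_{0\le t\le T}\|f^{(m)}(t)\|_{Y_m}\le(CR_m)^m\qquad(m\ge1).\tag{6}$$

For continuous $F$ we have $\|F\|_{Y_m}\le\|\langle\cdot\rangle^{-s}\|_Y^m\|F\|_{\mathcal L^\infty_{s,m}}$. Hence the data and solutions of [14] lie in our classes with $R_m=1$. Condition (5) allows, for example, $R_m=\sqrt{\log(m+2)}$.

For $\omega=|k|^2$ and $d=3$, the choice $Y=L^2_s$, $s>1/2$, gives a weighted $L^2$ theory, as asked for in [14]. Remark 8 shows that the version with the Hilbert norm on $(\mathbb R^3)^m$ is false.

For physical solutions, no growth condition is needed. As in [14], call $\mathbf F$ *admissible* if each $f^{(m)}$ is a symmetric probability measure and is the marginal of $f^{(m+1)}$. By the Hewitt–Savage theorem [9], $f^{(m)}=\int f^{\otimes m}d\rho(f)$ for a unique probability measure $\rho$ on the space $\mathcal P$ of probability measures on $\mathbb R^d$. Put
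$$N(\mathbf F)=\int\|f\|_X^2\,d\rho(f),$$
where $\|f\|_X=\infty$ if $f$ has no density in $X$. Lemma 6 shows that all the collision terms are defined when $N(\mathbf F)<\infty$.

**Theorem 3 (the two-point function suffices).** Assume (D). Let $\mathbf F(t)$, $0\le t\le T$, be admissible, with weakly continuous components and Hewitt–Savage measures $\rho_t$. Suppose that
$$\int_0^TN(\mathbf F(t))\,dt<\infty\tag{7}$$
and that $\mathbf F$ solves (H) in the sense of distributions. Then $\mathbf F$ is determined by $\mathbf F(0)$. More precisely,
$$f^{(m)}(t)=\int(S_tf_0)^{\otimes m}d\rho_0(f_0),$$
where $S_tf_0$ is the unique solution of (WKE) in $C([0,T];L^1)\cap L^2(0,T;X)$ with datum $f_0$. This solution exists for $\rho_0$-a.e. $f_0$. In particular, factorized data remain factorized.

Condition (7) holds whenever $\int_0^T\|f^{(2)}(t)\|_{\mathcal L^\infty_{s,2}}dt<\infty$ for some $s>d/p$.

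For $\omega=|k|^2$ and $d=3$, this keeps only the case $m=2$ of the infinitely many bounds assumed in [14].

**Theorem 4 (optimality).** Let $\omega=|k|^2$ and $d\ge3$.

(a) Let $Y$ be a rearrangement-invariant Banach function space such that $\|\mathcal C(f)\|_Y\lesssim\|f\|_Y^3$ for $f\in C_c(\mathbb R^d)$. Then $Y$ embeds continuously in $L^{d/(d-1),1}$.

(b) Let $1\le R_1\le R_2\le\cdots$ violate (5), and let $T>0$. Then there is a nonzero symmetric $X$-solution with zero datum that satisfies (6). Its components are bounded and compactly supported, and they solve (H) at every point.

The cubic bound in (a) is necessary for any estimate $\|\mathbf F(t)\|_{\varepsilon}\lesssim\|\mathbf F_0\|_{\varepsilon_0}$ with $t>0$, because $(t\,\mathcal C(f),0,f^{\otimes3},0,\dots)$ solves (H). Such estimates therefore fail for $Y=L^{d/(d-1),q}$ with any $q>1$, despite the cancellation between gain and loss terms.

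The solutions in (b) change sign and are discontinuous in frequency. We do not claim that (5) is necessary for uniqueness among continuous solutions.

## 2. The critical estimate

Dispersive bounds were used to construct resonant measures on the torus by Lukkarinen, Mei and Spohn [12]. For $\omega=|k|^2$, estimate (8) below is closely related to the endpoint Radon transform bound of Oberlin and Stein [13]. The Radon transform was used for (WKE) in [7].

**Lemma 5.** Assume (D). Then $\mu_k$ exists for every $k$ and is Borel in $k$. For distinct $i,j\in\{1,2,3\}$,
$$\sup_k\int|g(k_i)h(k_j)|\,d\mu_k\le B\|g\|_X\|h\|_X.\tag{8}$$
The measure $dk\,d\mu_k$ is invariant under $k_0\leftrightarrow k_1$, under $k_2\leftrightarrow k_3$, and under $(k_0,k_1)\leftrightarrow(k_2,k_3)$.

*Proof.* Fix $k$ and use $(k_i,k_j)$ as coordinates; the Jacobian is one. Put
$$I(t)=\iint e^{it\Phi}g(k_i)h(k_j)\,dk_idk_j.$$
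Up to unimodular factors that depend on one variable only, $e^{it\Phi}$ equals $e^{\pm it\omega(\pm k_i\pm k_j\pm k)}$. After reflections and translations, (D) gives
$$|I(t)|\le\min\big(\|g\|_1\|h\|_1,\ A|t|^{-\sigma}\|g\|_2\|h\|_2\big).\tag{9}$$
Take $g=1_E$ and $h=1_F$, and set $a=|E||F|$. Then
$$\mu_k^\eta(k_i\in E,\ k_j\in F)\le\frac1{2\pi}\int\min(a,A|t|^{-\sigma}a^{1/2})\,dt=B\,|E|^{1/p}|F|^{1/p}.\tag{10}$$
In particular, the positive measures $\mu_k^\eta$ are locally bounded, uniformly in $k$ and $\eta$.

For $g,h\in C_c$, (9) and dominated convergence show that $\int g(k_2)h(k_3)\,d\mu_k^\eta$ converges. Sums of such products are dense in $C_c$, so the vague limit exists. It is Borel in $k$, being a pointwise limit of continuous kernels.

Bound (10) passes to the limit for open $E,F$, and then extends to Borel sets by outer regularity. The layer-cake formula gives (8).

Finally, $dk\,d\mu_k^\eta$ has the stated symmetries because $\delta_\eta$ is even. It converges vaguely to $dk\,d\mu_k$ by dominated convergence. ∎

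By (8), $\mu_k(k_i\in E)=0$ whenever $|E|=0$. So the $T_\alpha$ are well defined on equivalence classes of functions.

### Proof of Theorem 1(a)

All functions may be taken nonnegative. Each of $T_1,T_2,T_3$ multiplies its first argument by a function that is bounded by (8). It remains to treat $T_0$.

The integral $\int T_\alpha(f_1,f_2,f_3)\,dk$ places the three functions at three of the four points $k_0,\dots,k_3$. The symmetries in Lemma 5 move any one of these points to $k_0$. Hence, for every $\alpha$ and $i$,
$$\|T_\alpha(f_1,f_2,f_3)\|_1\le B\|f_i\|_1\prod_{j\ne i}\|f_j\|_X.\tag{11}$$

Fix any two arguments of $T_0$ to be nonzero functions $g,h\in X$, and divide by $B\|g\|_X\|h\|_X$. The resulting positive operator $U$ is a contraction on $L^\infty$ by (8), and on $L^1$ by (11). It is therefore a contraction on every $L^r$.

The function $u=U1_E$ satisfies $0\le u\le1$ and $\int u\le|E|$. By Jensen's inequality,
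$$\|u\|_X=\int_0^1|\{u>\tau\}|^{1/p}d\tau\le\Big(\int u\Big)^{1/p}\le|E|^{1/p}.$$
The layer-cake formula and Minkowski's inequality show that $U$ is a contraction on $X$. Thus $X$ is stable.

Since $k=k_2+k_3-k_1$, we have $\langle k\rangle^s\le3^s\sum_{i=1}^3\langle k_i\rangle^s$. The $L^r$ bound for $U$, together with (8) when $\alpha\neq0$, gives
$$\|T_\alpha(f_1,f_2,f_3)\|_{L^r_s}\le3^sB\sum_i\|f_i\|_{L^r_s}\prod_{j\ne i}\|f_j\|_X.\tag{12}$$
So $X\cap L^r_s$ is stable. ∎

### Proof of Theorem 1(b)

The map $\mathcal C$ is a continuous cubic polynomial on $X$, with $\|\mathcal C(f)\|_X\le4B\|f\|_X^3$. The Picard–Lindelöf theorem gives existence, uniqueness and Lipschitz dependence, and the solution continues as long as it is bounded. Comparison with $y'=4By^3$ gives (2).

The same local theory applies in $X\cap L^r_s$. By (12) and Grönwall's inequality, the $L^r_s$ norm stays bounded on compact subintervals of $[0,T^*)$. So this solution extends to $T^*$.

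If $f\ge0$ and $M\ge2B\|f\|_X^2$, then $\mathcal C(f)+Mf\ge0$ by (8). For $f_0\ge0$, take $M=8B\|f_0\|_X^2$ and consider
$$f\mapsto e^{-Mt}f_0+\int_0^te^{-M(t-\tau)}\big(\mathcal C(f)+Mf\big)(\tau)\,d\tau.$$
For short times this is a contraction on the nonnegative part of the ball of radius $2\|f_0\|_X$ in $C_tX$. Its fixed point solves (WKE), so nonnegativity persists. ∎

### Proof of Theorem 1(c)

The reduction to energy variables is standard for isotropic solutions, where the norm $\int f\,r\,dr$ has been used by Lu [11].

Let $k\ne0$; we set $\mu_0=0$. Write $r_i=|k_i|$ and $\ell=|k+k_1|=|k_2+k_3|$. For fixed $v\ne0$, bipolar coordinates in $\mathbb R^3$ give
$$dx=|v|^{-1}|x|\,|v-x|\;d|x|\;d|v-x|\;d\varphi .$$
Apply this with $(x,v)=(k_1,-k)$ and then with $(x,v)=(k_2,k+k_1)$:
$$dk_1dk_2=r_0^{-1}r_1r_2r_3\,dr_1dr_2dr_3\,d\ell\,d\varphi\,d\varphi'.$$
Here $\ell$ ranges over $[|r_0-r_1|,r_0+r_1]\cap[|r_2-r_3|,r_2+r_3]$, which has length at most $2r_0$.

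Put $\bar F(r_1,r_2,r_3)=r_0^{-1}\int F\,d\ell\,d\varphi\,d\varphi'$. Then $|\bar F|$ is at most $8\pi^2$ times the supremum of $|F|$ at the given radii. For $F\in C_c$, the function $\bar F$ is continuous on $(0,\infty)^3$ and has bounded support.

Set $e_i=\Omega(r_i)$, so that $r_i\,dr_i=w(e_i)\,de_i$ with $w$ continuous and $0<w\le1/c$ on the range of $\Omega$. Extend $w$ by zero. Dominated convergence shows that $\mu_k$ exists and
$$\int F\,d\mu_k=\iint\bar F\,w(e_1)w(e_2)w(e_3)\,de_2de_3,\qquad e_1=e_2+e_3-e_0.$$
The formula extends to Borel $F\ge0$, and any two of $e_1,e_2,e_3$ may serve as integration variables. It shows that $\mu_k(k_1\in E)=0$ if $|E|=0$. The same computation with $\ell=|k-k_2|$ or $\ell=|k-k_3|$ gives this for $k_2$ and $k_3$.

Let $f_1,f_2,f_3\ge0$ have radial majorants $a_1,a_2,a_3$. Put $b_i(e)=a_i(\Omega^{-1}(e))w(e)$, so that $\|b_i\|_1=\int a_i\,r\,dr$. For $i\ne j$,
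$$\int f_2(k_i)f_3(k_j)\,d\mu_k\le8\pi^2c^{-1}\|b_2\|_1\|b_3\|_1.$$
This handles $T_1,T_2,T_3$. Also,
$$T_0(f_1,f_2,f_3)(k)\le8\pi^2\iint b_1(e_2+e_3-e_0)b_2(e_2)b_3(e_3)\,de_2de_3 .$$
The right side is radial. Its integral against $r_0\,dr_0\le c^{-1}de_0$ is at most $8\pi^2c^{-1}\prod_i\|b_i\|_1$. ∎

## 3. Proof of Theorem 2

### The spaces and the operator

The functional $\|\cdot\|_{Y_m}$ is monotone and countably subadditive, also on $[0,\infty]$-valued functions.

Suppose $\sum\|F_n\|_{Y_m}<\infty$. Define $F=\sum F_n$ where the series converges absolutely, and $F=0$ elsewhere. Then $|F-\sum_{n\le N}F_n|\le\sum_{n>N}|F_n|$ everywhere. So $Y_m$ is complete.

Let $\mathsf C_j^+$ be $\mathsf C_j$ with all four signs positive. It maps a nonnegative product $g_1\otimes\dots\otimes g_{m+2}$ to a sum of four products. Each has $T_\alpha(g_m,g_{m+1},g_{m+2})$ in position $j$ and $g_1,\dots,g_{m-1}$ in the other positions. Applying this to a majorant of $F$ gives
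$$\big\|\mathsf C_j^+|F|\big\|_{Y_m}\le4B\|F\|_{Y_{m+2}}.$$

The set $D$ where $\mathsf C_j^+|F|=\infty$ satisfies $\infty\cdot1_D\le\kappa\,\mathsf C_j^+|F|$ for every $\kappa>0$. So every Borel function vanishing off $D$ has norm zero. Setting $\mathsf C_jF=0$ on $D$ therefore defines a linear operator on the quotient spaces, and
$$\|\mathfrak C_mF\|_{Y_m}\le4Bm\|F\|_{Y_{m+2}}.\tag{13}$$

### Existence

Define
$$f^{(m)}(t)=\sum_{j\ge0}\frac{t^j}{j!}\,\mathfrak C_m\mathfrak C_{m+2}\cdots\mathfrak C_{m+2j-2}f_0^{(m+2j)}.$$
With $n=m+2j$, we have
$$m(m+2)\cdots(n-2)\le(m+2)(m+4)\cdots n=2^jj!\binom{n/2}{j}.$$
By (13), the sum of the norms of all terms, weighted by $\varepsilon^m$, is at most
$$\sum_n\|f_0^{(n)}\|_{Y_n}\sum_{0\le j<n/2}\binom{n/2}j(8B|t|)^j\varepsilon^{n-2j}\le\sum_n(\varepsilon^2+8B|t|)^{n/2}\|f_0^{(n)}\|_{Y_n}.$$
The last step uses $\sum_{0\le j<a}\binom ajx^j\le(1+x)^a$ for $x\ge0$, which holds because the Taylor remainder is nonnegative.

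Taking $\varepsilon^2=\varepsilon_0^2-8B|t|$ proves (4). It also shows that each power series has radius of convergence at least $\varepsilon_0^2/(8B)$. Termwise differentiation gives (H). Each $\mathfrak C_m$ preserves symmetry, so (a) follows.

### Uniqueness

We use the following consequence of the Denjoy–Carleman theorem [10, Theorem 1.3.8]. Suppose $\varphi\in C^\infty([0,T])$ vanishes to infinite order at $0$, $|\varphi^{(j)}|\le M_j$, and $\sum_jM_j^{-1/j}=\infty$. Then $\varphi=0$.

Let $(u^{(m)})$ be the difference of two solutions with the same datum. It satisfies (6). Fix $m$ and a functional $\Lambda\in Y_m^*$ of norm one, and put $\varphi(t)=\Lambda u^{(m)}(t)$. By (H) and (13), $\varphi$ is smooth, vanishes to infinite order at $0$, and satisfies
$$|\varphi^{(j)}|\le M_j:=\big(4B(m+2j)\big)^j(CR_{m+2j})^{m+2j}.$$
Thus $M_j^{1/j}\le C'jR_{m+2j}^{2+m/j}$, with $C'$ independent of $j$.

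By (5) and monotonicity, $\sum_j1/(jR_{m+2j}^2)=\infty$. The indices with $R_{m+2j}>j$ contribute at most $\sum j^{-3}$ to this sum. For all other indices, $R_{m+2j}^{m/j}\le j^{m/j}\le e^m$. Hence $\sum M_j^{-1/j}=\infty$, and $\varphi=0$. Since $m$ and $\Lambda$ were arbitrary, (b) follows. ∎

## 4. Proof of Theorem 3

The route from a hierarchy to a Liouville equation and then to its characteristics is due, for quantum hierarchies, to Ammari, Liard and Rouffort [2]. Here it needs only a second moment, because (11) gives
$$\|\mathcal C(f)\|_1\le4B\|f\|_X^2\|f\|_1,\qquad\|\mathcal C(f)-\mathcal C(g)\|_1\le6B\big(\|f\|_X^2+\|g\|_X^2\big)\|f-g\|_1.\tag{14}$$
By Grönwall's inequality, solutions of (WKE) in $C([0,T];L^1)\cap L^2(0,T;X)$ are determined by their data.

We use the Lusin–Souslin theorem: an injective Borel map from a Borel subset of a Polish space into a Polish space has Borel image and Borel inverse.

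Let $\mathcal P_X$ be the set of probability densities in $X$. It is closed in the separable Banach space $X\cap L^1$. Hence it is a Borel subset of $\mathcal P$, and $f\mapsto\|f\|_X$ and $f\mapsto\mathcal C(f)\in L^1$ are Borel on it.

Let $J_n$ denote convolution, in each variable, with a fixed nonnegative $C_c^\infty$ mollifier at scale $1/n$.

**Lemma 6.** Let $\mathbf F$ be admissible, and let $s>d/p$.

(i) We have $N(\mathbf F)\lesssim_s\|f^{(2)}\|_{\mathcal L^\infty_{s,2}}$.

(ii) If $N(\mathbf F)<\infty$, then in $L^1$
$$\lim_{n\to\infty}\mathfrak C_mJ_nf^{(m+2)}=\int\sum_{j=1}^mf^{\otimes(j-1)}\otimes\mathcal C(f)\otimes f^{\otimes(m-j)}\,d\rho(f).\tag{15}$$
This limit agrees with the pointwise collision integral if $f^{(m+2)}$ is continuous with finite $\mathcal L^\infty_{s,m+2}$ norm.

In Theorem 3, $\mathfrak C_mf^{(m+2)}$ means the limit (15).

*Proof.* The identity $J_nf^{(m)}=\int(J_nf)^{\otimes m}d\rho$ holds at every point.

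(i) Choose $a$ with $d/p-d/2<a<s-d/2$. Then, uniformly in $n$,
$$\int\|J_nf\|_{L^2_a}^2d\rho=\int\langle k\rangle^{2a}(J_nf^{(2)})(k,k)\,dk\lesssim\|f^{(2)}\|_{\mathcal L^\infty_{s,2}}.$$
By weak compactness in $L^2_a$, we have $\|f\|_{L^2_a}\le\liminf_n\|J_nf\|_{L^2_a}$. Fatou's lemma and (3) finish the proof.

(ii) By (11) and Fubini's theorem, $\mathfrak C_mJ_nf^{(m+2)}$ equals the right side of (15) with $J_nf$ in place of $f$. For $f\in\mathcal P_X$, we have $J_nf\to f$ in $X\cap L^1$ and $\|J_nf\|_X\le\|f\|_X$. So (14) and dominated convergence give (15).

The last assertion also follows by dominated convergence, because $\langle k\rangle^{-s}\in X\cap L^\infty$ and (8) applies. ∎

Part (i) proves the last sentence of Theorem 3. For the rest we use the superposition principle in the following form.

> **Ambrosio–Trevisan [1, Theorem 7.1].** Let $b:\mathbb R^{\mathbb N}\to\mathbb R^{\mathbb N}$ be Borel. Let $(\nu_t)_{0\le t\le T}$ be a weakly continuous family of probability measures with $\int_0^T\!\int|b_i|\,d\nu_t\,dt<\infty$ for every $i$. Suppose that
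> $$\frac d{dt}\int\Psi\,d\nu_t=\int\sum_ib_i\,\partial_i\Psi\,d\nu_t\tag{16}$$
> in distributions, for every $C^1_b$ function $\Psi$ of finitely many coordinates. Then there is a probability measure $\Pi$ on $C([0,T];\mathbb R^{\mathbb N})$ with time marginals $\nu_t$, concentrated on curves satisfying $\gamma_i(t)=\gamma_i(0)+\int_0^tb_i(\gamma(\tau))\,d\tau$ for all $i$ and $t$.

Choose $\psi_i\in C_c^\infty$ with $|\psi_i|\le1$ whose span is dense in $C_0(\mathbb R^d)$. The map $\iota f=(\langle f,\psi_i\rangle)_i$ is a continuous injection of $\mathcal P$ into $[-1,1]^{\mathbb N}$. Put $\nu_t=\iota_\#\rho_t$. Define $b_i(\iota f)=\langle\mathcal C(f),\psi_i\rangle$ for $f\in\mathcal P_X$, and $b=0$ off $\iota\mathcal P_X$.

We check the hypotheses.

- The moments of $\nu_t$ are $\langle f^{(m)}(t),\psi_{i_1}\otimes\dots\otimes\psi_{i_m}\rangle$. They are continuous in $t$, so $\nu_t$ is weakly continuous. This also makes the integrand in (7) measurable.
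- Each $b_i$ is integrable, by (14) and (7).
- Testing (H) against the same tensor products and using (15) gives (16) for monomials. The coordinates are bounded, so polynomial approximation in $C^1$ gives (16) in general.

Let $\Pi$ be the resulting measure. Let $\Gamma$ be the Borel set of integral curves $\gamma$ such that $\gamma(0)\in\iota\mathcal P$, $\gamma(t)\in\iota\mathcal P_X$ for a.e. $t$, and $\int_0^T\|\iota^{-1}\gamma(t)\|_X^2dt<\infty$. By (7) and Fubini's theorem, $\Pi(\Gamma)=1$.

For $\gamma\in\Gamma$, define the finite signed measure
$$f(t)=\iota^{-1}\gamma(0)+\int_0^t\mathcal C(\iota^{-1}\gamma(\tau))\,d\tau .$$
The integral converges in $L^1$ by (14). We have $\langle f(t),\psi_i\rangle=\gamma_i(t)$ for all $i$ and $t$, so $f(t)=\iota^{-1}\gamma(t)\in\mathcal P_X$ for a.e. $t$. It follows that $f(0)\in L^1$, that each $f(t)$ is a probability density, and that $f$ solves (WKE) in $C([0,T];L^1)\cap L^2(0,T;X)$.

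By uniqueness in this class, $\gamma\mapsto\gamma(0)$ is injective on $\Gamma$, so it has a Borel inverse on its image. Thus $\gamma(t)=\iota S_t\iota^{-1}\gamma(0)$ on $\Gamma$, where $S_t$ is Borel and defined $\rho_0$-almost everywhere. Taking laws gives $\rho_t=(S_t)_\#\rho_0$. ∎

## 5. Proof of Theorem 4

Now $\omega=|k|^2$ and $d\ge3$. Write $k_2=k+x$, $k_3=k+y$ and $k_1=k+x+y$. Then $\Phi=2x\cdot y$, so resonant quadruples are rectangles, and
$$\int F\,d\mu_k=\int_{\mathbb R^d}\frac{dx}{2|x|}\int_{x^\perp}F(k+x+y,\,k+x,\,k+y)\,dy.\tag{17}$$

### 5.1. The largest rearrangement-invariant space

Put
$$Q(g,h)=\int g(k_2)h(k_3)\,d\mu_0,\qquad P(g,h)=\int g(k_2)h(k_1)\,d\mu_0.$$

**Step 1: isolating the multiplier.** By polarization, the hypothesis gives $\|D\mathcal C(h)u\|_Y\lesssim\|h\|_Y^2\|u\|_Y$ for $h,u\in C_c$. Suppose $h$ vanishes near $0$. Then near $0$,
$$D\mathcal C(h)u=uV_h+T_0(u,h,h)+2T_0(h,u,h),$$
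where
$$V_h(k)=\int\big[h(k_2)h(k_3)-2h(k_1)h(k_2)\big]d\mu_k.$$
The function $V_h$ is continuous by (17).

Let $E_r$ be the ball of radius $r$ about $0$. Choose $u\in C_c$ with $1_{E_r}\le u\le1_{E_{2^{1/d}r}}$. Rearrangement invariance gives $\|u\|_Y\le2\|1_{E_r}\|_Y$.

By (8), each $T_0$ term is at most $B\|u\|_X\|h\|_X\|h\|_\infty$ in absolute value, and this tends to zero with $r$. Restrict to $E_r$, divide by $\|1_{E_r}\|_Y$, and let $r\to0$. We obtain $|V_h(0)|\lesssim\|h\|_Y^2$. Polarizing again,
$$|Q(g,h)-P(g,h)-P(h,g)|\lesssim\|g\|_Y\|h\|_Y\qquad\big(g,h\in C_c(\mathbb R^d\setminus\{0\})\big).\tag{18}$$

**Step 2: removing the cancellation.** Suppose that the first coordinate does not vanish on $\operatorname{supp}g$, and the second does not vanish on $\operatorname{supp}h$. Let
$$D_L=\operatorname{diag}(L,L^{-1},1,\dots,1),\qquad g_L=g\circ D_L^{-1},\qquad h_L=h\circ D_L.$$
The $Y$ norms are unchanged. Also $Q(g_L,h_L)=Q(g,h)$, because $\delta_\eta(2x\cdot y)\,dx\,dy$ is invariant under $(x,y)\mapsto(D_Lx,D_L^{-1}y)$.

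For $x\in\operatorname{supp}g_L$ and $z\in\operatorname{supp}h_L$, the product $x\cdot z$ is bounded independently of $L$, while $|x|,|z|\gtrsim L$. On the support of $\mu_0$ we have $k_1\cdot k_2=|k_2|^2$. So $P(g_L,h_L)=P(h_L,g_L)=0$ for large $L$, and (18) gives
$$|Q(g,h)|\lesssim\|g\|_Y\|h\|_Y.$$
Hyperplanes are null for the marginals of $\mu_0$. By monotone convergence, the bound therefore holds for all nonnegative $g,h\in C_c$.

**Step 3: conclusion.** Fix a nonzero radial $h\ge0$ in $C_c$. By (17), $Q(g,h)=c_h\int g(x)|x|^{-1}dx$ with $c_h>0$. If $g\ge0$ is radially decreasing, the layer-cake formula shows that this integral is a constant multiple of $\|g\|_X$.

So $\|g\|_X\lesssim\|g\|_Y$ for radially decreasing $g\in C_c$. Monotone approximation and rearrangement invariance extend this to all $g\in Y$. This proves (a). ∎

### 5.2. Non-uniqueness

We follow the pattern of the Tychonoff and Täcklind examples for the heat equation; see [8] for non-uniqueness in a scalar model hierarchy. The main task is to find a copy of such a scalar hierarchy inside (H). Let $S$ be the closed unit ball.

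**Proposition 7.** There are $\lambda>0$ and symmetric Borel functions $G^{(m)}$, with $|G^{(m)}|\le1_{S^m}$ and $|G^{(1)}|=1_S$, such that at every point
$$\mathfrak C_mG^{(m+2)}=\lambda m\,G^{(m)}\qquad(m\ge1).$$

*Proof.* **Step 1: a linear problem.** We first find a Borel function $\phi$ with $|\phi|=1_S$, and a bounded Borel function $H$ supported in $S^4$ and symmetric in its last two arguments, such that for every $k=k_0$
$$\begin{aligned}\int H(k_0,k_1,k_2,k_3)\,d\mu_k&=0,\\ \int H(k_1,k_0,k_2,k_3)\,d\mu_k&=\phi(k),\\ \int H(k_2,k_3,k_0,k_1)\,d\mu_k&=0.\end{aligned}\tag{19}$$
These identities are automatic for $k\notin S$. On $S^4$ we try
$$H(z_0,z_1,z_2,z_3)=v_0(z_0)+v_1(z_1)+v_2(z_2)+v_2(z_3).$$
For $v=(v_0,v_1,v_2)$, system (19) on $S$ becomes
$$\beta v+\mathcal Kv=(0,\phi,0),\qquad\beta(k)=\mu_k(S^3).$$
The entries of $\mathcal K$ are sums of operators $g\mapsto\int_{S^3}g(k_i)\,d\mu_k$ with $i\in\{1,2,3\}$.

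The function $\beta$ is bounded by (8). It is also bounded below on $S$. Indeed, $\mu_k((\operatorname{int}S)^3)$ is lower semicontinuous in $k$. It is positive by (17), since each $k\in S$ is a vertex of a rectangle whose other vertices are interior points.

By (17) and symmetry, the $k_2$- and $k_3$-marginals of $\mu_k|_{S^3}$ have densities $O(|k_i-k|^{-1})$. With $z=k_1-k$ we have $\Phi=|z|^2/2-2|x-z/2|^2$, so the $k_1$-marginal has density $O(|z|^{d-2})$. Since $d\ge3$, these densities are bounded in $L^2(S)$, uniformly in $k\in S$.

Thus $\mathcal K$ is Hilbert–Schmidt on $L^2(S)^3$ and maps this space into everywhere-defined bounded functions. The operator $\beta+\mathcal K$ is Fredholm. So the system is solvable as soon as $\phi$ is orthogonal to finitely many fixed functions in $L^2(S)$.

By Lyapunov's convexity theorem, some Borel set $E\subset S$ bisects the integrals of all these functions. Take $\phi=1_E-1_{S\setminus E}$ and let $v$ be a solution. Replace $v$ by its representative $\beta^{-1}((0,\phi,0)-\mathcal Kv)$. Then $v$ is bounded and (19) holds everywhere.

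**Step 2: definition of $G^{(m)}$.** Triangles and rectangles below are nondegenerate. Let $\lambda=1/\sup|H|$. If $a,b,c$ form a triangle with a right angle at $a$, set
$$W(\{a,b,c\})=\lambda\,H(b+c-a,a,b,c)\,\phi(a)\phi(b)\phi(c).$$
Set $W=1$ on all other triples.

Let $\theta(\xi)=0$ if two entries of $\xi$ coincide or four entries form a rectangle, and $\theta(\xi)=1$ otherwise. Define $G^{(0)}=1$ and
$$G^{(m)}(\xi)=\theta(\xi)\prod_i\phi(\xi_i)\prod_{i<j<l}W(\{\xi_i,\xi_j,\xi_l\}).$$
These functions are symmetric and satisfy the stated bounds. We prove that $\mathsf C_jG^{(m+2)}=\lambda G^{(m)}$ for each $j$.

Fix $\xi$, put $k=\xi_j$, and let $Z$ be the set of entries of $\xi^j$. If $k\in Z$, both sides vanish: $G^{(m)}(\xi)=0$, and each of the four configurations in (1) contains a rectangle or a repeated point. So assume $k\notin Z$.

**Step 3: general position.** For $\mu_k$-a.e. $(k_1,k_2,k_3)$, these three new points are distinct and lie outside $Z\cup\{k\}$. We claim that, almost everywhere, no right triangle in $Z\cup\{k,k_1,k_2,k_3\}$ has both a new vertex and a vertex in $Z$.

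If exactly one vertex is new, it lies on one of finitely many fixed hyperplanes and spheres. This event is null by (8).

Otherwise the vertices are $k+z\in Z$, $k+u$ and $k+u'$, where $z\neq0$ and $u,u'$ are two of $x,y,x+y$. Up to exchanging $u$ and $u'$, a right angle means
$$(u-z)\cdot(u'-z)=0\qquad\text{or}\qquad(z-u)\cdot(u'-u)=0.$$
Replace $(x,y)$ by $(ax,by)$ with $a,b>0$. Both expressions become polynomials in $(a,b)$. The first has constant term $|z|^2\ne0$. The second has linear part $z\cdot(u'-u)$, which is nonzero because $z\cdot x\ne0$ and $z\cdot y\ne0$ almost everywhere.

So for a.e. $(x,y)$, the exceptional pairs $(a,b)$ form a null set. By (17), each such dilation multiplies $\mu_k$ by a positive constant. Fubini's theorem proves the claim.

**Step 4: the computation.** Each configuration in (1) consists of $Z$ and three further points. A rectangle in it with a new vertex would also have a vertex in $Z$, and would contain a triangle excluded by Step 3. Hence, almost everywhere, the new points create no rectangle and exactly one right triangle. Since $\phi^2=1_S$,
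$$\begin{aligned}
G^{(m+2)}(\xi^j,k_1,k_2,k_3)&=\lambda\,G^{(m-1)}(\xi^j)\,H(k_0,k_1,k_2,k_3),\\
G^{(m+2)}(\xi^j,k_0,k_2,k_3)&=\lambda\,\phi(k)G^{(m)}(\xi)\,H(k_1,k_0,k_2,k_3),\\
G^{(m+2)}(\xi^j,k_0,k_1,k_3)&=\lambda\,\phi(k)G^{(m)}(\xi)\,H(k_2,k_3,k_0,k_1).
\end{aligned}$$
The fourth term is the third with $k_2\leftrightarrow k_3$, and $\mu_k$ is invariant under this exchange. Integrating and using (19),
$$\mathsf C_jG^{(m+2)}(\xi)=\lambda\phi(k)^2G^{(m)}(\xi)=\lambda G^{(m)}(\xi).\qquad∎$$

**Proof of Theorem 4(b).** We use [10, Theorem 1.3.5]: if $a_0\ge a_1\ge\dots>0$ and $\sum a_i\le T$, there is a nonzero $\chi\in C^\infty(\mathbb R)$ supported in $[0,T]$ with $|\chi^{(j)}|\le2^j/(a_0\cdots a_j)$.

Since (5) fails, we may take $a_i=\kappa/((i+1)R_{i+1}^2)$ with $\kappa>0$ small. As $R_1^2\cdots R_{j+1}^2\le R_1^2R_{2j+1}^{2j}$, we get
$$|\chi^{(j)}|\le C^{j+1}j!\,R_{2j+1}^{2j}.$$
Let the even components be zero, and set
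$$f^{(2j+1)}(t)=\frac{\chi^{(j)}(t)}{\lambda^j(2j-1)!!}\,G^{(2j+1)}\qquad(j\ge0),$$
with $(-1)!!=1$.

By Proposition 7, this solves (H) at every point. It has zero datum, and $f^{(1)}=\chi(t)\phi$ is not identically zero. Finally, $(2j-1)!!\ge j!$ and $\|G^{(m)}\|_{X_m}\le\|1_S\|_X^m$, so (6) holds. ∎

**Remark 8 (Hilbert norms do not work).** Let $\Sigma\subset(\mathbb R^d)^3$ be the set of possibly degenerate right triangles. It is closed, symmetric and Lebesgue-null, and (1) only evaluates $F$ on $\Sigma$.

Take $g\in C_c$ with $\mathcal C(g)\ne0$, for instance a sum of small nonnegative bumps at three vertices of a square. Let
$$f_0^{(3)}=\big(1-n\operatorname{dist}(\cdot,\Sigma)\big)_+\,g^{\otimes3},$$
and let all other components of the datum vanish. These data tend to zero in every polynomially weighted $L^2((\mathbb R^d)^3)$ as $n\to\infty$. Yet $f^{(1)}(t)=t\,\mathcal C(g)$ for every $n$. So the solution map of (H) on general data is not continuous in weighted Hilbert norms.
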